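\documentclass[oneside,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}
\usepackage[shortlabels]{enumitem}
\allowdisplaybreaks

\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\PP{\mathbb{P}}
\def\Ex{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\BBB{\mathsf{B}}
\def\Cl{\mathrm{Cl}}
\def\LL{\mathrm{L}^2}
\def\leb{\mathscr{L}}
\def\dd{\mathrm{d}}
\def\stb{\mathrm{stb}}
\def\ri{\mathsf{r}}
\def\one{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Extending a noise to its completion]{Extending a noise to its completion and an exact test for the stability of Brownian maxima}
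\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vidmar and Warren extended one nonclassical noise, the noise of splitting, to a class of domains which indexes the whole of its noise-type completion. We obtain such an extension for every one-dimensional noise that is not black, and also for the black noise of coalescence. The domains are the Borel sets that cut almost every spectral set into two closed pieces. The statement is false for noises in general: we construct a black noise whose completion has a non-trivial shift-invariant element, and to this element no domain corresponds. For the noise of splitting we identify the domains by a deterministic integral test. The test is necessary and sufficient for the stability of Brownian local maxima under resampling, and closes a gap between two criteria of Vidmar and Warren.
\end{abstract}

\maketitle

\section{Introduction}
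\subsection{Motivation and aim}
A one-dimensional noise assigns $\sigma$-fields to finite unions of intervals, independently over disjoint sets and homogeneously in time. If the noise is classical, that is, generated by a L\'evy process, then the assignment extends continuously to all Borel sets. Tsirelson \cite{tsirelson} showed that this never happens otherwise. He had asked in \cite{tsirelson-I} whether a nonclassical noise still extends to some greatest class of domains, and had divided the question into (a) enlarging the family of $\sigma$-fields, and (b) extending their correspondence with domains. His answer to (a) is the noise-type completion $\overline\BBB$ of the range $\BBB$ of the noise.

Part (b), understood as the problem of indexing all of $\overline\BBB$ by domains, was solved by Vidmar and Warren \cite{VW} for Warren's noise of splitting \cite{warren}. To our knowledge this is the only nonclassical noise for which it has been done. Their argument relies on the spectral sets of that noise having finitely many accumulation points, and they leave the general case open, singling out black noises as a particular difficulty. They characterize the domains of their extension by a stability property of Brownian local maxima. For this property they give one density condition that implies it and another that excludes it, and they point out that the two do not meet.

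Here we solve (b) for all noises that are not black and for one that is, show that (b) has no solution in general, and replace the two density conditions by a single exact one.

\subsection{The setting in outline}
\subsubsection{Noises}
A \emph{noise} consists of a non-trivial standard probability space, complete sub-$\sigma$-fields $\FF_{a,b}$, $-\infty\leq a<b\leq\infty$, and a measurable group $(\theta_t)_{t\in\RR}$ of measure-preserving maps. It is required that $\FF_{a,b}$ and $\FF_{b,c}$ be independent and generate $\FF_{a,c}$, that the $\FF_{-n,n}$ generate all events, and that $\theta_t^{-1}(\FF_{a,b})=\FF_{a+t,b+t}$. Taking joins gives a $\sigma$-field $\FF_A$ for each $A$ in the algebra $\EE$ of \emph{elementary} sets, the finite unions of intervals; endpoints play no role. We put $\BBB:=\{\FF_A:A\in\EE\}$. The largest classical subnoise generates the \emph{stable} $\sigma$-field $\FF_\stb$, and the noise is \emph{black} if $\FF_\stb$ is trivial.

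\subsubsection{Closure, completion and spectrum}
The \emph{closure} $\Cl(\BBB)$ is the smallest family of $\sigma$-fields that contains $\BBB$ and is closed under limits of monotone sequences. The \emph{completion} $\overline\BBB$ consists of the members of $\Cl(\BBB)$ that have an independent complement in $\Cl(\BBB)$. The operators $\Ex[\,\cdot\,\vert\FF_A]$ are diagonalized simultaneously over a measure $\mu$ on the compact subsets of $\RR$, called \emph{spectral sets}. Let $\overline\EE$ be the class of Borel sets $E$ such that $s\cap E$ and $s\setminus E$ are both closed for $\mu$-a.e.\ $s$.

\subsubsection{Two examples}
The noise of splitting is generated by a Brownian motion together with independent random signs attached to its local maxima. It is neither classical nor black, and its spectral sets are countable. The noise of coalescence is generated by Arratia's flow of coalescing Brownian motions, and is black; see \cite{WW}.

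\subsection{The results and their discussion}
\begin{enumerate}[(I)]
\item\label{I} \emph{Every noise extends to a homogeneous, sequentially monotonically continuous homomorphism $\overline\FF:\overline\EE\to\overline\BBB$. If the noise is not black, then $\overline\FF$ is onto $\overline\BBB$, and up to Lebesgue-negligible changes of the domains it is the largest extension that respects complements and the stable part} (Theorems~\ref{thm:extension} and~\ref{thm:nonblack}).
\item\label{II} \emph{For the noise of coalescence $\overline\FF$ is also onto $\overline\BBB$, and $\overline\EE$ is described by means of the Brownian zero set} (Theorem~\ref{thm:coalescence}).
\item\label{III} \emph{There is a black noise whose completion contains a shift-invariant $\sigma$-field other than the smallest and the largest. This noise does not extend onto its completion} (Theorem~\ref{thm:counter}).
\item\label{IV} \emph{For the noise of splitting, a Borel set $E$ belongs to $\overline\EE$ iff
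\begin{equation}\label{eq:dini}
\int_0^1\left(\frac1h\int_{t-h}^{t+h}\vert\one_E(u)-\one_E(t)\vert\,\dd u\right)^{1/2}\frac{\dd h}{h}<\infty\quad\text{for Lebesgue-a.e.\ }t\in\RR
\end{equation}}
(Theorem~\ref{thm:test}).
\end{enumerate}

Applied to the noise of splitting, \ref{I} gives back the extension theorem \cite[Theorem~3.10]{VW}. It applies just as well to the noises attached to the random countable sets of \cite{stationary}, and to the nonclassical noises of Harris flows with continuous covariance, whose spectral sets can have positive Hausdorff dimension \cite{WW}.

Several ideas in Section~\ref{sec:extension} are taken from \cite{VW}, where they appear for the noise of splitting: defining $\FF_E$ through the spectrum, the condition that defines $\overline\EE$, and using the stable part to separate the domains of complementary $\sigma$-fields. An earlier result in the same direction is \cite[Proposition~3b9]{tsirelson-II}, on regular open sets whose boundary the spectral sets avoid. The new difficulty is that uncountable spectral sets may meet a Lebesgue-negligible set, so that it is not enough to find a domain up to such a set. We overcome it with Lemma~\ref{lemma:density}: almost every spectral set contained in $E$ consists \emph{entirely} of density points of $E$.

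The noise in \ref{III} is a projective limit under local maps which amplify perturbations. This principle is due to Tsirelson and Vershik \cite{TV}; our realization of it uses thinnings of Poisson processes. The test in \ref{IV} is of the type of Dvoretzky and Erd\H{o}s \cite{DE}. We reduce it to a question on the three-dimensional Bessel process in the same way as \cite[Subsection~4.3]{VW}, but then use moment estimates in place of the law of the iterated logarithm.

We do not determine all black noises that extend onto their completion. Proposition~\ref{prop:range} gives a necessary and sufficient spectral condition, but we have not checked it for, say, the noise of percolation.

\subsection{Plan of the article}
Section~\ref{sec:prelim} collects known facts. Items \ref{I} and \ref{II} are proved in Section~\ref{sec:extension}, \ref{III} in Section~\ref{sec:counter}, and \ref{IV} in Section~\ref{sec:maxima}. The appendix contains a lemma on the Bessel process.

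\section{Preliminaries}\label{sec:prelim}
\subsection{General notation}
We write $\leb$ for complete Lebesgue measure, $E^c:=\RR\setminus E$, and $f_\star\nu$ for the image of a measure $\nu$ under a map $f$. For $\leb$-measurable $E$ let
$$E^*:=\Big\{t\in\RR:\lim_{h\downarrow0}\leb(E\cap[t-h,t+h])/(2h)=1\Big\}.$$
This Borel set equals $E$ a.e., is unchanged when $E$ is altered on a null set, and is disjoint from $(E^c)^*$. Recall that a non-zero finite Borel measure on $\RR$ which is equivalent to all its translates is equivalent to $\leb$.

\subsection{The lattice of sub-$\sigma$-fields}
All sub-$\sigma$-fields are completed. The smallest is $0_\PP$ and the largest is $1_\PP$. If $x$ and $y$ are independent, $u\subset x$ and $v\subset y$, then
\begin{equation}\label{eq:product}
\Ex[fg\vert u\lor v]=\Ex[f\vert u]\,\Ex[g\vert v],\qquad f\in\LL(x),\ g\in\LL(y).
\end{equation}
Taking $g=1$ shows that $(u\lor v)\land x=u$. In particular, in the same situation,
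\begin{equation}\label{eq:rigid}
u\lor v=1_\PP\quad\Longrightarrow\quad u=x\text{ and }v=y.
\end{equation}

By \cite[Theorems~1.6 and~1.7]{tsirelson}, $\Cl(\BBB)$ is the set of lower limits $\lor_n\land_{m\geq n}x_m$ of sequences in $\BBB$, and $\overline\BBB$ is a Boolean algebra under $\land$ and $\lor$. The complement $x'$ of $x\in\overline\BBB$ is its unique independent complement within $\overline\BBB$. We also have
\begin{equation}\label{eq:cut}
y=(y\land\FF_U)\lor(y\land\FF_{U^c}),\qquad y\in\Cl(\BBB),\ U\in\EE.
\end{equation}
Indeed, this holds for $y\in\BBB$, and it passes to monotone limits by \eqref{eq:product} and martingale convergence.

\subsection{The spectrum}\label{subsec:spectrum}
The facts in this subsection are due to Tsirelson \cite{stflour,survey} and hold for every noise; they are summarized in \cite[Subsections~2.3--2.5]{VW}.

Let $S$ be the standard Borel space of compact subsets of $\RR$, the empty set included, and put $S_E:=\{s\in S:s\subset E\}$ for $E\subset\RR$. The sets $S_A$, $A\in\EE$, form a $\pi$-system generating the Borel sets of $S$. There is a projection-valued measure on $S$, acting on $\LL(\PP)$, whose ranges $H(V)$ satisfy
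$$H(S_A)=\LL(\FF_A),\qquad A\in\EE.$$
In particular $H(\{\emptyset\})$ is the space of constants. Let $\mu$ be a finite measure with the same null sets, completed. For $f\in\LL(\PP)$ let $\mu_f(V)$ be the squared norm of the projection of $f$ onto $H(V)$. Then $\mu_f\ll\mu$, and $f\in H(V)$ iff $\mu_f$ is carried by $V$. Each $H(V)$ contains an $f$ with $\mu_f\sim\mu\vert_V$. Moreover:
\begin{enumerate}[(S1)]
\item\label{S1} $(s\mapsto s+h)_\star\mu\sim\mu$ for all $h\in\RR$.
\item\label{S2} $\mu(\{s:t\in s\})=0$ for all $t\in\RR$. So a.e.\ $s$ avoids $\QQ$ and is nowhere dense.
\item\label{S3} $(s\mapsto s\cap A)_\star\mu\ll\mu$ for all closed $A\in\EE$.
\item\label{S4} $\LL(\FF_\stb)=H(\{s\text{ is finite}\})$. The noise is black iff $\mu$ vanishes on the set of singletons. Otherwise the restriction of $\mu$ to the singletons is equivalent to $\leb$.
\end{enumerate}
The stable part of the noise extends to all $\leb$-measurable $E$ by $\LL(\FF^\stb_E)=H(S_E\cap\{s\text{ is finite}\})$. If the noise is not black, then $\FF^\stb_E=\FF^\stb_F$ iff $E=F$ a.e.-$\leb$.

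\section{The extension and spectrally clopen sets}\label{sec:extension}
The noise is arbitrary unless stated otherwise.

\subsection{The $\sigma$-field of a Borel set}
For Borel $E$ the set $S\setminus S_E$ is the projection of the Borel set $\{(s,t):t\in s\setminus E\}$. Hence $S_E$ is universally measurable.

\begin{proposition}\label{prop:fields}
For every Borel $E$ there is a unique $\FF_E\in\Cl(\BBB)$ with $\LL(\FF_E)=H(S_E)$, and
\begin{equation}\label{eq:outer}
\FF_E=\land\{\FF_G:G\supset E,\ G\text{ open}\}.
\end{equation}
Furthermore $\FF_{\cap_nE_n}=\land_n\FF_{E_n}$, $\theta_t^{-1}(\FF_E)=\FF_{E+t}$ and $\FF_E\land\FF_\stb=\FF^\stb_E$. The $\sigma$-fields of two disjoint Borel sets are independent.
\end{proposition}
\begin{proof}
An open $G$ is an increasing union of open elementary sets $A_n$. By compactness $S_G=\cup_nS_{A_n}$, so $\FF_G:=\lor_n\FF_{A_n}$ is as required.

Let $E$ be Borel. The Jankov--von Neumann theorem \cite[Theorem~18.1]{kechris} gives a $\mu$-measurable map $\tau$ on $S\setminus S_E$ with $\tau(s)\in s\setminus E$. By inner regularity, the finite measure $\tau_\star\mu$ is carried by the union of an increasing sequence of compact sets $C_n\subset E^c$. Thus $S_E=\cap_nS_{C_n^c}$ a.e.-$\mu$. This proves the existence of $\FF_E=\land_n\FF_{C_n^c}$ as well as \eqref{eq:outer}.

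Homogeneity passes from elementary to open sets by taking joins, and then to Borel sets by \eqref{eq:outer}. The two formulas for meets follow on intersecting the corresponding subsets of $S$. If $E\cap F=\emptyset$, then $S_E\cap S_F=\{\emptyset\}$, so the centred elements of $\LL(\FF_E)$ are orthogonal to those of $\LL(\FF_F)$.
\end{proof}

In this notation \eqref{eq:cut} gives
\begin{equation}\label{eq:cut2}
\FF_D=\FF_{D\cap U}\lor\FF_{D\setminus U},\qquad D\text{ Borel},\ U\in\EE.
\end{equation}

Every $x\in\Cl(\BBB)$ is the lower limit of a sequence $(\FF_{A_m})$ with $A_m$ closed and elementary. Fix one such sequence for each $x$ and put
\begin{equation}\label{eq:Sx}
K^x_n:=\cap_{m\geq n}A_m,\qquad S^x:=\cup_nS_{K^x_n}.
\end{equation}
Then $\LL(x)=H(S^x)$. The Borel set $S^x$ is \emph{hereditary}: it contains every compact subset of each of its members. For $x\in\overline\BBB$ we have $S^x\cap S^{x'}=\{\emptyset\}$ a.e.-$\mu$, since $x\land x'=0_\PP$.

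The next lemma is the general form of a part of \cite[Proposition~3.14]{VW}. It does not assert that $s_1$ and $s_2$ are disjoint.

\begin{lemma}\label{lemma:union}
For $x\in\overline\BBB$, the image of $\mu\vert_{S^x}\times\mu\vert_{S^{x'}}$ under $(s_1,s_2)\mapsto s_1\cup s_2$ is equivalent to $\mu$.
\end{lemma}
\begin{proof}
Let $f\in\LL(x)$, $g\in\LL(x')$ and $A\in\EE$. In the Boolean algebra $\overline\BBB$ we have $\FF_A=(\FF_A\land x)\lor(\FF_A\land x')$. So, by \eqref{eq:product}, $\Ex[fg\vert\FF_A]$ is the product of the independent variables $\Ex[f\vert\FF_A]$ and $\Ex[g\vert\FF_A]$. Hence $\mu_{fg}(S_A)=\mu_f(S_A)\mu_g(S_A)$. By Dynkin's lemma, $\mu_{fg}$ is the image of $\mu_f\times\mu_g$ under union. The products $fg$ are total in $\LL(\PP)$, so a Borel set is $\mu$-null iff it is null for all the $\mu_{fg}$. Finally $\mu_f\ll\mu\vert_{S^x}$ and $\mu_g\ll\mu\vert_{S^{x'}}$, with equivalence for suitable $f$ and $g$.
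\end{proof}

\begin{definition}
A Borel set $E$ is \emph{spectrally clopen} if $s\cap E$ and $s\setminus E$ are closed for $\mu$-a.e.\ $s$. The class of these sets is $\overline\EE$, and $\overline\FF:=(\overline\EE\ni E\mapsto\FF_E)$.
\end{definition}

Let $\mathcal U$ be the countable class of finite unions of intervals with rational endpoints, and put
$$C_E:=\cup_{U\in\mathcal U}S_{(E\triangle U)^c}=\{s:s\cap E=s\cap U\text{ for some }U\in\mathcal U\}.$$
A compact set $s$ that avoids $\QQ$ belongs to $C_E$ iff $s\cap E$ and $s\setminus E$ are closed. So $E\in\overline\EE$ iff $C_E$ carries $\mu$.

\begin{proposition}\label{prop:clopen}
Let $E$ be Borel. Then $H(C_E)\subset\LL(\FF_E\lor\FF_{E^c})$, and $E\in\overline\EE$ iff $\FF_E\lor\FF_{E^c}=1_\PP$.
\end{proposition}
\begin{proof}
By \eqref{eq:cut2}, $\FF_{(E\triangle U)^c}=\FF_{E\cap U}\lor\FF_{E^c\setminus U}$. This gives the inclusion, and with it the ``only if'' part. Conversely, if $\FF_E\lor\FF_{E^c}=1_\PP$, then these two $\sigma$-fields are complementary elements of $\overline\BBB$. By Lemma~\ref{lemma:union}, a.e.\ $s$ is the union of a compact subset of $E$ and a compact subset of $E^c$.
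\end{proof}

\subsection{Spectral sets and density points}
For $s\in S$ let $\ri(s)$ be the set of points of $s$ that are isolated from the right. These are the points $\max(s\cap(-\infty,q])$, where $q\in\QQ\setminus s$ is such that the intersection is non-empty. Thus $\ri(s)$ is countable, $\ri(s+h)=\ri(s)+h$, and $\{s:\ri(s)\subset E\}$ is Borel when $E$ is. If $s$ is nowhere dense, then $\ri(s)$ is dense in $s$.

\begin{lemma}\label{lemma:density}
Let $E$ be Borel.
\begin{enumerate}[(i)]
\item\label{dens:i} If $\leb(E)=0$, then $\ri(s)\cap E=\emptyset$ for $\mu$-a.e.\ $s$. If in addition a.e.\ $s$ is countable, then $s\cap E=\emptyset$ for a.e.\ $s$.
\item\label{dens:ii} For $\mu$-a.e.\ $s$: if $\ri(s)\subset E$, then $s\subset E^*$. In particular $\FF_E\subset\FF_{E^*}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $N\subset S$ is universally measurable and that $\{h:s+h\in N\}$ is $\leb$-null for a.e.\ $s$. By Fubini's theorem $\mu(\{s:s+h\in N\})=0$ for some $h$, and then $\mu(N)=0$ by \ref{S1}. This proves \ref{dens:i}, because almost every translate of a countable set misses a given null set.

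For \ref{dens:ii} take $N:=\{s:\ri(s)\subset E\}\setminus S_{E^*}$. Fix a nowhere dense $s\neq\emptyset$ and put
$$T:=\{h:\ri(s)+h\subset E\}=\cap_{p\in\ri(s)}(E-p).$$
For all $h\in\RR$, $\delta>0$ and $p\in\ri(s)$,
$$\leb(E\cap[p+h-\delta,p+h+\delta])\geq\leb(T\cap[h-\delta,h+\delta]).$$
The left side is continuous in $p$, so the inequality holds for all $p\in s$. Consequently $s+h\subset E^*$ whenever $h\in T^*$. Therefore $\{h:s+h\in N\}\subset T\setminus T^*$, which is $\leb$-null.
\end{proof}

\begin{theorem}\label{thm:extension}
The following hold for every noise.
\begin{enumerate}[(i)]
\item\label{ext:i} $\overline\EE$ is a translation-invariant algebra containing $\EE$, and $\overline\FF:\overline\EE\to\overline\BBB$ is a homomorphism of Boolean algebras extending $\FF$. It satisfies $\theta_t^{-1}(\FF_E)=\FF_{E+t}$ and $\FF_E\land\FF_\stb=\FF^\stb_E$.
\item\label{ext:ii} Let $E,F\in\overline\EE$. Then $E^*\in\overline\EE$, and $\FF_E=\FF_F$ iff $E=F$ a.e.-$\leb$.
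\item\label{ext:iii} If $E_n\downarrow E$ (resp.\ $E_n\uparrow E$) within $\overline\EE$, then $\land_n\FF_{E_n}=\FF_E$ (resp.\ $\lor_n\FF_{E_n}=\FF_E$).
\item\label{ext:iv} If a.e.\ spectral set is countable, then $\overline\EE$ is closed under modification by Borel $\leb$-null sets.
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{ext:i}. The relatively clopen subsets of any $s$ form an algebra. With \ref{S1} and \ref{S2} this gives the claims about $\overline\EE$. By Propositions~\ref{prop:fields} and~\ref{prop:clopen}, $\overline\FF$ takes values in $\overline\BBB$, respects complements and meets, and satisfies the two identities.

\ref{ext:ii}. By Lemma~\ref{lemma:density}\ref{dens:ii}, $\FF_E\subset\FF_{E^*}$ and $\FF_{E^c}\subset\FF_{(E^c)^*}\subset\FF_{(E^*)^c}$. So $E^*\in\overline\EE$ by Proposition~\ref{prop:clopen}. For the second claim it suffices, by \ref{ext:i}, to show that $D\in\overline\EE$ is null iff $\FF_D=0_\PP$. If $D$ is null, then $S_D=\{\emptyset\}$ a.e.\ by Lemma~\ref{lemma:density}\ref{dens:i}. If $\FF_D=0_\PP$, then $\FF_{D^c}=1_\PP$, so a.e.\ $s$ avoids $D$. But the image of $\mu\vert_{S\setminus\{\emptyset\}}$ under $\max$ is equivalent to $\leb$ by \ref{S1}. Hence $\leb(D)=0$.

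\ref{ext:iii}. The decreasing case is in Proposition~\ref{prop:fields}. In the increasing case, for a.e.\ $s\subset E$ the sets $s\cap E_n$ form a relatively open cover of the compact set $s$. Thus $S_E=\cup_nS_{E_n}$ a.e.

\ref{ext:iv} follows from Lemma~\ref{lemma:density}\ref{dens:i}.
\end{proof}

\subsection{Reaching the completion}
For $x\in\overline\BBB$ let $m_x$ be the image of $\mu\vert_{S^x\setminus\{\emptyset\}}$ under $s\mapsto\max s$. By Lemma~\ref{lemma:density}\ref{dens:i}, $m_x\ll\leb$.

\begin{proposition}\label{prop:range}
An $x\in\overline\BBB$ lies in the range of $\overline\FF$ iff $m_x$ and $m_{x'}$ are mutually singular.
\end{proposition}
\begin{proof}
If $x=\FF_E$ with $E\in\overline\EE$, then $E$ carries $m_x$ and $E^c$ carries $m_{x'}$.

Conversely, suppose that a Borel set $E$ carries $m_x$ and that $E^c$ carries $m_{x'}$. The set $\{s\in S^x\setminus\{\emptyset\}:\max s\notin E\}$ is $\mu$-null. By \ref{S3}, for a.e.\ $s$ it contains none of the sets $s\cap(-\infty,q]$, $q\in\QQ$. As $S^x$ is hereditary, it follows that $\ri(s)\subset E$ for a.e.\ $s\in S^x$. Lemma~\ref{lemma:density}\ref{dens:ii} now yields $x\subset\FF_{E^*}$. In the same way $x'\subset\FF_{(E^c)^*}\subset\FF_{(E^*)^c}$. Since $x\lor x'=1_\PP$, we get $E^*\in\overline\EE$ from Proposition~\ref{prop:clopen} and $x=\FF_{E^*}$ from \eqref{eq:rigid}.
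\end{proof}

\begin{theorem}\label{thm:nonblack}
Suppose that the noise is not black.
\begin{enumerate}[(i)]
\item\label{nb:i} $\overline\FF$ maps $\overline\EE$ onto $\overline\BBB$. It thus induces an isomorphism between $\overline\EE$ modulo $\leb$-null sets and $\overline\BBB$.
\item\label{nb:ii} Let $\EE'$ be a class of $\leb$-measurable sets closed under complementation. Let $\GG:\EE'\to\Cl(\BBB)$ be such that, for all $E\in\EE'$, $\GG_{E^c}$ is an independent complement of $\GG_E$ and $\GG_E\land\FF_\stb=\FF^\stb_E$. Then $E^*\in\overline\EE$ and $\GG_E=\FF_{E^*}$ for all $E\in\EE'$.
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{nb:i}. Let $x\in\overline\BBB$. In the notation of \eqref{eq:Sx}, $K:=\cup_nK^x_n$ carries $m_x$ and $K':=\cup_nK^{x'}_n$ carries $m_{x'}$. If $t\in K\cap K'$, then $\{t\}$ belongs to the $\mu$-null set $(S^x\cap S^{x'})\setminus\{\emptyset\}$. So $\leb(K\cap K')=0$ by \ref{S4}. As $m_x$ and $m_{x'}$ are absolutely continuous, they are mutually singular, and Proposition~\ref{prop:range} applies.

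\ref{nb:ii}. We have $\GG_E\in\overline\BBB$, so $\GG_E=\FF_F$ for some $F\in\overline\EE$. Meeting with $\FF_\stb$ gives $E=F$ a.e., whence $E^*=F^*$. Apply Theorem~\ref{thm:extension}\ref{ext:ii}.
\end{proof}

\subsection{The noise of coalescence}
Let $(X_{a,b})_{a\leq b}$ be Arratia's flow on $\RR$. Its noise is given by $\FF_{a,b}=\sigma(X_{u,v}(y):a\leq u\leq v\leq b,\ y\in\RR)$. Let $Z\subset[0,\infty)$ be the zero set of an auxiliary Brownian motion started at $0$. We use a single fact about this noise: for real $a<b$ and $y$, the variable $f=X_{a,b}(y)-y$ has
\begin{equation}\label{eq:nu}
\mu_f=\nu_{a,b}:=\int_a^b\mathrm{Law}\big((t-Z)\cap[a,\infty)\big)\,\dd t.
\end{equation}
For $(a,b,y)=(0,1,0)$ this is \cite[Theorem~1.2 and the comments following it]{WW}, where the result is attributed to Tsirelson. The general case follows by translation and Brownian scaling.

\begin{theorem}\label{thm:coalescence}
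For the noise of coalescence, $\overline\FF$ maps $\overline\EE$ onto $\overline\BBB$. A Borel set $E$ belongs to $\overline\EE$ iff, for $\leb$-a.e.\ $t$, the restriction of $\one_E$ to $t-Z$ is a.s.\ continuous.
\end{theorem}
\begin{proof}
The stated condition says that $C_E$ carries every $\nu_{a,b}$. It is necessary because $\nu_{a,b}\ll\mu$. If it holds, then all the $X_{a,b}(y)$ are $\FF_E\lor\FF_{E^c}$-measurable by Proposition~\ref{prop:clopen}, and so $E\in\overline\EE$.

To prove surjectivity fix $x\in\overline\BBB$.

\emph{Step 1: a candidate domain.} Consider the Borel set
$$V:=\{s\neq\emptyset:s\cap[q,\infty)\in S^x\text{ for some rational }q<\max s\}.$$
As $S^x$ is hereditary, $V\supset S^x\setminus\{\emptyset\}$, and whether $s\in V$ is decided by the part of $s$ in an arbitrarily small neighbourhood of $\max s$. So the probability $p(t)$ that $(t-Z)\cap[a,\infty)\in V$ does not depend on $a<t$, and by Blumenthal's law it is $0$ or $1$. Let $E$ be the Borel set $\{p=1\}$. We claim that $\nu_{a,b}$-a.e.\ $s$ has the following property:
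\begin{equation}\label{eq:colour}
\text{for all }u\in\ri(s),\qquad u\in E\iff s\cap(-\infty,u]\in V.
\end{equation}
To see this fix $t$ and $q\in\QQ$, and let $u:=\max((t-Z)\cap(-\infty,q])$. Then $t-u$ is the first zero of the Brownian motion at or after time $(t-q)^+$. By the strong Markov property, $(t-Z)\cap(-\infty,u]=u-Z'$, where $Z'$ is a copy of $Z$ independent of $u$. Given $u$, and on $\{u>a\}$, the set $(u-Z')\cap[a,\infty)$ therefore lies in $V$ with probability $\one_E(u)$. For $t>a$ the event $\{u=a\}$ is null. Letting $q$ run over $\QQ$ proves the claim.

\emph{Step 2: separating the two parts of a spectral set.} Almost every pair $(s_1,s_2)\in S^x\times S^{x'}$ has the following three properties.
\begin{enumerate}[(a)]
\item\label{c:a} $\ri(s_1)\cap s_2=\emptyset=\ri(s_2)\cap s_1$. This holds by \ref{S2} and Fubini's theorem.
\item\label{c:b} $s_2\cap(-\infty,u]\notin V$ for all $u\in\ri(s_2)$. Otherwise $s_2\cap[q,q']$ would lie in the null set $(S^x\cap S^{x'})\setminus\{\emptyset\}$ for some rationals $q<q'$, which \ref{S3} excludes.
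\item\label{c:c} If $\ri(s_1)\subset E$ and $\ri(s_2)\subset E^c$, then $s_1\subset E^*$ and $s_2\cap E^*=\emptyset$. This is Lemma~\ref{lemma:density}\ref{dens:ii}.
\end{enumerate}
Take such a pair and suppose that $s:=s_1\cup s_2$ satisfies \eqref{eq:colour}. By \ref{c:a}, each $u\in\ri(s_i)$ belongs to $\ri(s)$, and $s$ coincides with $s_i$ near $u$. Hence \eqref{eq:colour} gives $\ri(s_1)\subset E$ and, in view of \ref{c:b}, $\ri(s_2)\subset E^c$. By \ref{c:c}, $s_1\subset E^*$ and $s_2\cap E^*=\emptyset$. In particular $s_1$ and $s_2$ are disjoint, so for some $n$ and some $U\in\mathcal U$,
$$s\subset D_{n,U}:=(K^x_n\cap E^*\cap U)\cup\big((K^{x'}_n\setminus E^*)\setminus U\big).$$
By Lemma~\ref{lemma:union}, $\mu$-a.e.\ $s$ that satisfies \eqref{eq:colour} thus lies in $\cup_{n,U}S_{D_{n,U}}$.

\emph{Step 3: conclusion.} By Steps 1 and 2 this countable union carries every $\nu_{a,b}$. By \eqref{eq:cut2}, each $\FF_{D_{n,U}}$ is contained in
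$$z:=(x\land\FF_{E^*})\lor(x'\land\FF_{(E^*)^c}).$$
So \eqref{eq:nu} shows that all the $X_{a,b}(y)$ are $z$-measurable, that is, $z=1_\PP$. Then $E^*\in\overline\EE$ by Proposition~\ref{prop:clopen}, and two applications of \eqref{eq:rigid} give $x=x\land\FF_{E^*}=\FF_{E^*}$.
\end{proof}

\begin{remark}
The countability assumption in Theorem~\ref{thm:extension}\ref{ext:iv} cannot be dropped. A compact null set $K$ of Hausdorff dimension greater than $1/2$ is hit by $t-Z$ with positive probability when $t>\max K$ \cite{hawkes}. So $\FF_{K^c}\neq1_\PP$ for the noise of coalescence, and also for its product with a Wiener noise, which is not black. Since $K^c$ is an increasing union of elementary sets, no extension of these noises is both monotonically continuous and insensitive to null sets.
\end{remark}

\section{A black noise that does not extend to its completion}\label{sec:counter}

\begin{theorem}\label{thm:counter}
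There are a black noise and an $x\in\overline\BBB\setminus\{0_\PP,1_\PP\}$ such that $\theta_t^{-1}(x)=x$ for all $t\in\RR$.

For this noise, let $\EE'\supset\EE$ be a translation-invariant algebra of $\leb$-measurable sets, and let $\GG:\EE'\to\overline\BBB$ be a homomorphism extending $\FF$ with $\theta_t^{-1}(\GG_E)=\GG_{E+t}$ for all $E$ and $t$. Then $x$ is not in the range of $\GG$, provided that at least one of the following holds:
\begin{enumerate}[(a)]
\item\label{reg:a} for $E,F\in\EE'$, $\GG_E=\GG_F$ iff $E=F$ a.e.-$\leb$;
\item\label{reg:b} $\land_n\GG_{E_n}=0_\PP$ whenever $E_n\in\EE'$ decrease to an $\leb$-null set.
\end{enumerate}
\end{theorem}

Both \ref{reg:a} and \ref{reg:b} hold for $\overline\FF$, whatever the noise, by Theorem~\ref{thm:extension}, Proposition~\ref{prop:fields} and Lemma~\ref{lemma:density}\ref{dens:i}. They also hold for the extension of \cite{VW}.

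The noise will be generated by two independent towers of Poisson processes, which are sensitive to perturbations at interlaced scales. Removing small holes from the time axis at a suitable scale erases one tower and leaves the other almost intact. This puts both towers in the closure.

\subsection{The construction}
Put
$$\lambda_k:=2^{4^k}\ \ (k\geq0),\qquad r_k:=1/\lambda_{k-1}\ \ (k\geq1),\qquad R_k:=r_{k+2}+r_{k+4}+\cdots\ \ (k\geq0).$$
Then $\lambda_k=r_k^{-4}$, $r_{k+1}=r_k^4$ and $R_k\leq2r_{k+2}\leq1$. For $k\geq2$ let $q_k:=\lambda_{k-2}/\lambda_k$.

A \emph{configuration} is a locally finite subset of $\RR$ whose points carry marks in $[0,1)$. Let $P_k$ be the law of a Poisson process of rate $\lambda_k$ with independent uniform marks. Fix Borel maps $\psi_0,\psi_1,\ldots:[0,1)\to[0,1)$ that are independent and uniformly distributed under $\leb$.

For $k\geq2$ define a map $\Phi_k$ on configurations as follows. Given a point $t$, list the points in $(t-r_k,t]$ as $t=t_0>t_1>\dots>t_n$, let $u_0,\dots,u_n$ be their marks, and put
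$$v(t):=\psi_0(u_0)+\psi_1(u_1)+\dots+\psi_n(u_n)\mod 1.$$
If $v(t)<q_k$, keep the point $t$ and give it the mark $v(t)/q_k$. Otherwise delete it. The map $\Phi_k$ commutes with translations.

\begin{lemma}\label{lemma:uniform}
Under $P_k$, and for Borel $A$, let $\HH_A$ be generated by the positions of all the points and the marks of the points in $A$. Conditionally on $\HH_A$, the variables $v(t)$, indexed by those points $t$ for which $(t-r_k,t]\setminus A$ contains a point, are independent and uniform. In particular $(\Phi_k)_\star P_k=P_{k-2}$.
\end{lemma}
\begin{proof}
Given $\HH_A$, the variables $\psi_j(u)$, where $j\geq0$ and $u$ runs over the marks of the points off $A$, are independent and uniform. Each enters at most one of the sums $v(t)$, namely that of the $j$-th successor of the point marked $u$. Each of the sums in question contains at least one of them, and its other terms are either of the same kind or $\HH_A$-measurable. This proves the first claim. For $A=\emptyset$ it says that $\Phi_k$ keeps the points independently with probability $q_k$ and gives them independent uniform marks.
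\end{proof}

By Kolmogorov's extension theorem there is a unique law $\PP$ for a sequence $(\Pi_k)_{k\geq0}$ of configurations under which $\Pi_k$ has law $P_k$, $\Pi_{k-2}=\Phi_k(\Pi_k)$ a.s.\ for $k\geq2$, and
$$x_0:=\sigma(\Pi_k:k\text{ even})\quad\text{and}\quad x_1:=\sigma(\Pi_k:k\text{ odd})$$
are independent. We work on the canonical space, which is standard. Let $\theta_t$ translate all the configurations by $-t$. This measurable group preserves $\PP$, $x_0$ and $x_1$. Define
$$\FF_{a,b}:=\lor_{k\geq0}\,\sigma\big(\Pi_k\vert_{(a+R_k,b)}\big),\qquad-\infty\leq a<b\leq\infty.$$

\begin{proposition}
These data form a noise.
\end{proposition}
\begin{proof}
Since $R_{k-2}=r_k+R_k$, the definition of $\Phi_k$ shows that, for $j\leq k$ of equal parity,
\begin{equation}\label{eq:local}
\Pi_j\vert_{(a+R_j,b)}\text{ is a.s.\ a function of }\Pi_k\vert_{(a+R_k,b)}.
\end{equation}
So $\FF_{a,b}$ is the increasing join over $k$ of the $\sigma$-fields generated by $\Pi_k\vert_{(a+R_k,b)}$ and $\Pi_{k+1}\vert_{(a+R_{k+1},b)}$. For each $k$ these are independent over disjoint intervals. Hence $\FF_{a,b}$ and $\FF_{b,c}$ are independent. Both are contained in $\FF_{a,c}$.

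Conversely, consider an event determined by $\Pi_j\vert_{(a+R_j,c)}$. By \eqref{eq:local} it is determined by $\Pi_k\vert_{(a+R_k,c)}$ for all large $k$ of the parity of $j$. This configuration coincides with an $\FF_{a,b}\lor\FF_{b,c}$-measurable one unless $\Pi_k$ has a point in $[b,b+R_k]$. The latter has probability at most $\lambda_kR_k\leq2r_{k+1}^3$, which tends to $0$. So the event lies in $\FF_{a,b}\lor\FF_{b,c}$.

Homogeneity and $\lor_n\FF_{-n,n}=1_\PP$ are clear.
\end{proof}

Directly from the definition, for $A\in\EE$ and $k\geq0$,
\begin{equation}\label{eq:visible}
\text{the restriction of $\Pi_k$ to $A\setminus(\partial A+[0,R_k])$ is $\FF_A$-measurable.}
\end{equation}

\subsection{Separating the towers}
For $k\geq2$ call the intervals $[mr_k/2,\,mr_k/2+r_k^3]$, $m\in\mathbb Z$, the \emph{$k$-holes}. Let $A_k\in\EE$ be $[-k-1,k+1]$ with the $k$-holes removed. Every interval $(t-r_k,t]$ contains a whole $k$-hole. The number of $k$-holes meeting $[-k-1,k+1]$, and the number of points of $\partial A_k$, are $O(k/r_k)$.

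\begin{proposition}\label{prop:separate}
Let $i\in\{0,1\}$. As $k\to\infty$ with $k\equiv i\pmod 2$, the operators $\Ex[\,\cdot\,\vert\FF_{A_k}]$ converge strongly on $\LL(\PP)$ to $\Ex[\,\cdot\,\vert x_{1-i}]$.
\end{proposition}
\begin{proof}
Each $\FF_A$ is the join of a sub-$\sigma$-field of $x_0$ and one of $x_1$. By \eqref{eq:product} it therefore suffices to show that $\Ex[f\vert\FF_{A_k}]$ tends to $f$ for $f\in\LL(x_{1-i})$ and to $\Ex f$ for $f\in\LL(x_i)$. By linearity and density we may take $f$ to be a real function of $\Pi_j\vert_{(-n,n)}$, for some fixed $j$ and $n$, with $\vert f\vert\leq1$ and $\Ex f=0$. Below, $k$ is large and $\Vert\cdot\Vert$ is the $\LL$-norm.

\emph{Step 1: the case $j\not\equiv i$.} By \eqref{eq:local}, $f$ is a function of $\Pi_{k-1}\vert_{(-k,k)}$. By \eqref{eq:visible}, this configuration coincides with an $\FF_{A_k}$-measurable one unless it has a point in a $k$-hole or in $\partial A_k+[0,R_{k-1}]$. The probability of that is at most
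$$\lambda_{k-1}\cdot O(k/r_k)\cdot(r_k^3+2r_k^4)=O(kr_k),$$
which tends to $0$. Hence $\Ex[f\vert\FF_{A_k}]\to f$.

\emph{Step 2: the case $j\equiv i$, reduced to one level.} Now $f=g(\Pi_{k-2}\vert_{(-k,k)})$ with $\vert g\vert\leq1$, where $g$ depends on $k$. Let $N_k:=\partial A_k+[0,R_k]$, and put $\tilde f:=g\big(\Phi_k(\Pi_k\vert_{N_k^c})\vert_{(-k,k)}\big)$. Then
$$\PP(\tilde f\neq f)\leq\lambda_k\leb(N_k)=r_k^{-4}\cdot O(k/r_k)\cdot r_k^{16}\to0.$$
The variable $\tilde f$ is a function of $\Pi_k\vert_{A_k\setminus N_k}$ and $\Pi_k\vert_{A_k^c\setminus N_k}$. By \eqref{eq:visible}, the first of these is $\FF_{A_k}$-measurable and the second is independent of $\FF_{A_k}$. So $\Ex[\tilde f\vert\FF_{A_k}]$ is the conditional expectation of $\tilde f$ given $\Pi_k\vert_{A_k\setminus N_k}$. The latter configuration is $\HH_{A_k}$-measurable, in the notation of Lemma~\ref{lemma:uniform} applied to $\Pi_k$. Therefore
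$$\Vert\Ex[f\vert\FF_{A_k}]\Vert\leq\Vert\Ex[f\vert\HH_{A_k}]\Vert+2\Vert f-\tilde f\Vert=\Vert\Ex[f\vert\HH_{A_k}]\Vert+o(1).$$

\emph{Step 3: removing the marks.} Let $\Gamma_k\in\HH_\emptyset$ be the event that every $k$-hole inside $[-k-1,k+1]$ contains a point of $\Pi_k$. Since $\lambda_kr_k^3=1/r_k$, its complement has probability $O(kr_k^{-1}e^{-1/r_k})\to0$. On $\Gamma_k$, Lemma~\ref{lemma:uniform} shows that the $v(t)$ with $t\in(-k,k)$ have the same conditional joint law given $\HH_{A_k}$ as given $\HH_\emptyset$. So $\Ex[f\vert\HH_{A_k}]=\Ex[f\vert\HH_\emptyset]$ a.s.\ on $\Gamma_k$. It remains to show that $\Vert\Ex[f\vert\HH_\emptyset]\Vert\to0$.

\emph{Step 4: removing the positions.} We have $\Vert\Ex[f\vert\HH_\emptyset]\Vert^2=\Ex[g(\Xi)g(\Xi')]$. Here $\Xi$ and $\Xi'$ are obtained from one Poisson process of rate $\lambda_k$ on $(-k,k)$ by two independent thinnings with retention probability $q_k$, followed by independent uniform markings. Delete from each of them the points retained in both. By the colouring theorem for Poisson processes, the resulting configurations $\Xi_1$ and $\Xi_1'$ are independent. They equal $\Xi$ and $\Xi'$ off an event of probability at most
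$$\eta_k:=2k\lambda_kq_k^2=2k\lambda_{k-2}^{-14}.$$
Since $\Ex g(\Xi)=0$, we obtain
$$\Ex[g(\Xi)g(\Xi')]\leq2\eta_k+\vert\Ex g(\Xi_1)\vert\leq4\eta_k\to0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By Proposition~\ref{prop:separate}, the indicators of the $S_{A_k}$, $k\equiv i$, converge in $\mu$-measure. They converge a.e.\ along a subsequence, and along it $x_{1-i}$ is the lower limit of the $\FF_{A_k}$. So $x_0$ and $x_1$ both belong to $\Cl(\BBB)$. They are non-trivial, shift-invariant, and independent complements of each other. Hence $x:=x_0$ is a shift-invariant element of $\overline\BBB\setminus\{0_\PP,1_\PP\}$.

Suppose that $\GG_E=x$. Then $\GG_{E+t}=x$ for all $t$. Under \ref{reg:a} it follows that $E+t=E$ a.e.\ for all $t$. So $E$ or $E^c$ is null, and $x\in\{0_\PP,1_\PP\}$, a contradiction. Under \ref{reg:b} we may assume that $\leb(E^c)>0$, replacing $(E,x)$ by $(E^c,x')$ if necessary. The set $\cap_{q\in\QQ}(E+q)$ is invariant under rational translations and is not of full measure, so it is null. It is a decreasing limit of finite intersections, each of which $\GG$ maps to $x$. Thus $x=0_\PP$, again a contradiction.

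In particular $\overline\FF$ is not onto, so the noise is black by Theorem~\ref{thm:nonblack}.
\end{proof}

\section{An exact test for the stability of the local maxima}\label{sec:maxima}
Let $W$ be a two-sided Brownian motion. By a local maximum we mean the time of a strict local maximum. Fix an $\leb$-measurable $E$, and let $\tilde W:=\int_0^\cdot\one_E\,\dd W$ and $\tilde W':=W-\tilde W$. These two processes are independent.

Following \cite{VW}, $E$ is called \emph{max-totally stable} if a.s.\ every local maximum of $W$ in $E$ is a local maximum of $\tilde W$. It is called \emph{max-totally unstable} if $\leb(E)>0$ and a.s.\ none of them is. Equivalently, all, respectively none, of these local maxima survive when the increments of $W$ off $E$ are resampled \cite[Theorems~4.4 and~4.9]{VW}. We shall use three results of that paper.
\begin{enumerate}[(V1)]
\item\label{V1} A Borel set is spectrally clopen for the noise of splitting iff it and its complement are max-totally stable \cite[Theorems~3.23 and~4.9]{VW}.
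\item\label{V2} If a.s.\ all local maxima of $\tilde W$ are local maxima of $W$, then $E$ is max-totally stable \cite[Proposition~4.12]{VW}.
\item\label{V3} For $\leb$-measurable $M$, the process $\tilde W$ has local maxima in $M$ with positive probability iff $\leb(M\cap E)>0$ \cite[Subsection~2.6]{VW}. Taking $E=\RR$ gives the corresponding fact for $W$.
\end{enumerate}
For $h\geq0$ put $b^+_t(h):=\leb([t,t+h]\setminus E)$, $b^-_t(h):=\leb([t-h,t]\setminus E)$ and $b_t:=b^+_t+b^-_t$. Define
$$E^\sharp:=\left\{t\in E:\int_0^1\sqrt{\frac{b_t(h)}{h}}\,\frac{\dd h}{h}<\infty\right\}.$$

\begin{theorem}\label{thm:test}
Almost surely, a local maximum of $\tilde W$ is a local maximum of $W$ iff it belongs to $E^\sharp$. Consequently:
\begin{enumerate}[(i)]
\item\label{t:i} $E$ is max-totally stable iff $\leb(E\setminus E^\sharp)=0$.
\item\label{t:ii} $E$ is max-totally unstable iff $\leb(E^\sharp)=0<\leb(E)$.
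\item\label{t:iii} For the noise of splitting, a Borel set $E$ belongs to $\overline\EE$ iff \eqref{eq:dini} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Every local maximum of $\tilde W$ is its maximizer on some interval $[p,q]$ with rational endpoints and $L:=\leb(E\cap[p,q])>0$. Fix such an interval and put $\rho(t):=\leb(E\cap[p,t])$. On $[p,q]$ we have $\tilde W_t-\tilde W_p=Y_{\rho(t)}$, where $Y$ is a Brownian motion on $[0,L]$ independent of $\tilde W'$. The maximizer $\sigma$ of $Y$ has a density, and $\rho$ carries Lebesgue measure on $E\cap[p,q]$ to Lebesgue measure on $[0,L]$. So a.s.\ there is exactly one $\tau\in[p,q]$ with $\rho(\tau)=\sigma$, and $\tau\in E\cap E^*\cap(p,q)$. This $\tau$ is the maximizer of $\tilde W$ on $[p,q]$.

Condition on $\sigma$, which determines $\tau$. By Denisov's theorem \cite{denisov}, the processes $M^\pm(u):=Y_\sigma-Y_{\sigma\pm u}$ are Brownian meanders, of lengths $L-\sigma$ and $\sigma$ respectively. By Imhof's theorem \cite{imhof}, the law of each is equivalent to that of a three-dimensional Bessel process started at $0$ and run for the same length of time. For each choice of sign, $h\mapsto\tilde W'_{\tau\pm h}-\tilde W'_\tau$ is conditionally independent of $M^\pm$ and is distributed as a Brownian motion run with the clock $b^\pm_\tau$. For small $h>0$,
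$$W_{\tau\pm h}-W_\tau=(\tilde W'_{\tau\pm h}-\tilde W'_\tau)-M^\pm\big(h-b^\pm_\tau(h)\big),$$
and $b^\pm_\tau(h)=o(h)$ because $\tau\in E^*$. By Lemma~\ref{lemma:bessel}, the conditional probability that this expression is negative for all small $h>0$ is $1$ or $0$, according as $\int_0^1b^\pm_\tau(h)^{1/2}h^{-3/2}\dd h$ is finite or infinite. Both integrals are finite iff $\tau\in E^\sharp$. This proves the first assertion.

If $\leb(E\setminus E^\sharp)=0$, then by \ref{V3} all local maxima of $\tilde W$ lie in $E^\sharp$ a.s., and $E$ is max-totally stable by \ref{V2}. If $\leb(E\setminus E^\sharp)>0$, then with positive probability $W$ has a local maximum in $E\setminus E^\sharp$. By the first assertion it is a.s.\ not a local maximum of $\tilde W$. This proves \ref{t:i}.

The common local maxima of $W$ and $\tilde W$ are a.s.\ the local maxima of $\tilde W$ in $E^\sharp$, so \ref{t:ii} follows from \ref{V3}. For \ref{t:iii}, apply \ref{t:i} to $E$ and to $E^c$ and use \ref{V1}.
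\end{proof}

\begin{example}
Let $\kappa_n\in(0,1)$, $n\geq1$, be summable, and put $T_n:=\sum_{m>n}\kappa_m$. Starting from $[0,1]$, remove at stage $n$ the open middle fraction $\kappa_n$ of each remaining interval. Let $E$ be the resulting Cantor set, which has positive measure. We claim that $E$ is max-totally stable if $\sum_n\sqrt{T_n}<\infty$, and max-totally unstable otherwise.

The intervals $I$ remaining after stage $n$ have length $l_n\asymp2^{-n}$, and $\leb(I\setminus E)\asymp l_nT_n$. A point $t\in E$ lies in $E^\sharp$ iff $\sum_n\sqrt{b_t(l_n)/l_n}<\infty$. The window $[t-l_n,t+l_n]$ contains one of the intervals $I$. So $E^\sharp=\emptyset$ when $\sum_n\sqrt{T_n}=\infty$.

Suppose now that this series converges. The window meets at most three of the intervals $I$, and they contribute $O(\sqrt{T_n})$ to $\sqrt{b_t(l_n)/l_n}$. For $t\in(0,1)$ and large $n$, the rest of the window lies in gaps made at stages $m\leq n$. Stage $m$ makes $2^{m-1}$ gaps of length $\kappa_ml_{m-1}$, and each meets the window only for $t$ in a subset of $E$ of measure at most $2l_n$. By subadditivity of the square root, the contribution of these gaps, integrated over $t\in E$ and summed over $n$, is at most
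$$\sum_n\sum_{m\leq n}2^ml_n\sqrt{\kappa_ml_{m-1}/l_n}\leq C\sum_m\sqrt{\kappa_m}\sum_{n\geq m}2^{(m-n)/2}<\infty.$$
Hence $E^\sharp=E$ a.e., and the claim follows.

If $T_n\sim n^{-2}(\log n)^{-\gamma}$, then $E$ is max-totally stable exactly when $\gamma>2$. For $2<\gamma\leq3$ neither criterion of \cite[Proposition~4.13]{VW} applies, since the one for stability would require $\sum_n\sqrt{T_n\log n}<\infty$.
\end{example}

\appendix
\section{A lemma on the Bessel process}
\begin{lemma}\label{lemma:bessel}
Let $a,b:[0,\infty)\to[0,\infty)$ be nondecreasing, with $a(h)+b(h)=h$ and $b(h)=o(h)$ as $h\downarrow0$. Let $R$ be a three-dimensional Bessel process and $\beta$ an independent Brownian motion, both started at $0$. The probability that
$$\beta(b(h))<R(a(h))\quad\text{for all sufficiently small }h>0$$
is $1$ if $\int_0^1b(h)^{1/2}h^{-3/2}\dd h<\infty$, and is $0$ otherwise.
\end{lemma}
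\begin{proof}
Put $h_n:=2^{-n}$ and $\epsilon_n:=\sqrt{b(h_n)/h_n}\leq1$. As $b$ is monotone, the integral is finite iff $\sum_n\epsilon_n<\infty$. Let $N$ be a standard normal variable. By Pitman's theorem \cite[Theorem~VI.3.5]{RY}, $\inf_{[v,\infty)}R$ has the law of $\sqrt v\,\vert N\vert$. A Bessel process is stochastically increasing in its starting point. So, from any starting point $r\geq0$,
\begin{equation}\label{eq:inf}
\PP_r\Big(\inf_{[v,\infty)}R\leq y\Big)\leq y/\sqrt v,\qquad v>0,\ y\geq0.
\end{equation}

\emph{Convergent case.} Conditioning on $\beta$ and using \eqref{eq:inf}, we get, for large $n$,
$$\PP\big(\beta(b(h))\geq R(a(h))\text{ for some }h\in[h_{n+1},h_n]\big)\leq\frac{\Ex\max_{[0,b(h_n)]}\beta}{\sqrt{a(h_{n+1})}}\leq2\epsilon_n.$$
The Borel--Cantelli lemma concludes this case.

\emph{Divergent case.} Let $G_n$ be the event that $\min_{[h_n,2h_n]}R\leq\sqrt{b(h_n)}$. Comparing the infima of $R$ over $[h_n,\infty)$ and over $[2h_n,\infty)$ gives
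$$\PP(G_n)\geq\PP(\epsilon_n/\sqrt2<\vert N\vert\leq\epsilon_n)\geq c\epsilon_n$$
with an absolute constant $c>0$. Thus $\sum_n\PP(G_n)=\infty$. For $m\geq n+2$, the event $G_m$ is determined by $R$ up to time $h_n/2$. The Markov property at that time and \eqref{eq:inf} yield
$$\PP(G_m\cap G_n)\leq\sqrt2\,\epsilon_n\PP(G_m)\leq(\sqrt2/c)\,\PP(G_m)\PP(G_n).$$
The pairs with $\vert m-n\vert\leq1$ contribute at most $3\sum_{n\leq k}\PP(G_n)$ to $\sum_{m,n\leq k}\PP(G_m\cap G_n)$. So the Kochen--Stone lemma \cite{KS} gives
$$\PP(\limsup_nG_n)\geq\limsup_{k\to\infty}\frac{\big(\sum_{n\leq k}\PP(G_n)\big)^2}{\sum_{m,n\leq k}\PP(G_m\cap G_n)}>0.$$
By Blumenthal's law this probability is $1$.

Hence a.s.\ there are times $u_i\downarrow0$, determined by $R$, with $R(u_i)\leq\sqrt{b(u_i)}$. The function $a$ is continuous and $a(h)\sim h$, so for large $i$ there is $w_i\in[u_i,2u_i]$ with $a(w_i)=u_i$. Then $R(a(w_i))\leq\sqrt{b(w_i)}$. Divergence of the integral forces $b>0$ on $(0,\infty)$, so $0<b(w_i)\to0$. Given $R$, each of the events $\{\beta(b(w_i))>\sqrt{b(w_i)}\}$ has probability $\PP(N>1)>0$. By Fatou's lemma infinitely many of them occur with positive conditional probability, and by Blumenthal's law for $\beta$ this probability is $1$.
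\end{proof}

\end{document}
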